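# An Elementary Proof of the Complete Recipe for Measure-Preserving Diffusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barp, Takao, Betancourt, Arnaudon and Girolami showed that the diffusions preserving a smooth positive measure on a manifold are described by their noise, a bi-vector potential and a cohomology class. We give a short, self-contained proof. For every diffusion, measure-preserving or not, we write down a local potential by integrating each component of its Fokker–Planck current once. The remaining drift is an antiderivative of the Fokker–Planck residual, so it vanishes exactly when the measure is stationary. The argument uses only elementary calculus and does not quote the Poincaré lemma. We also note that the local statement needs dimension at least two.

## 1. Introduction

Diffusions with a prescribed stationary measure $P$ are the starting point for Langevin samplers and molecular thermostats, so it is useful to have a list of all of them. For $P\propto e^{-H}dx$ on $\mathbb R^n$, Ma, Chen and Fox [12] showed, under an integrability hypothesis, that the list consists of the processes

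$$
dZ_t=-(Q+D)\nabla H\,dt+\nabla\cdot(Q+D)\,dt+\sqrt{2D}\,dW_t, \tag{1.1}
$$

with $Q$ antisymmetric and $D$ positive semi-definite. Barp et al. [1, Theorem 3.7] removed that hypothesis and extended the recipe to any manifold, where it reads

$$
dZ_t=\Big(\underbrace{\operatorname{curl}_P(\mathcal A)}_{\text{potential term}}+\underbrace{P^\sharp(\gamma)}_{\text{topological term}}+\underbrace{\tfrac12\operatorname{div}_P(Y_i)Y_i}_{\text{noise correction}}\Big)dt+Y_i\circ dW^i_t. \tag{1.2}
$$

Here $\mathcal A$ is a bi-vector field and $\gamma$ is a closed twisted $(n-1)$-form. When $\gamma=0$, the process is called an **$\mathcal A$-diffusion**.

The substance of the theorem is the local existence of $\mathcal A$. The usual treatments of this step have two costs.

**Theoretical.** Existence is imported from a larger result: the Poincaré lemma in [1], Fourier inversion in [12], or the Hodge decomposition in [9].

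**Practical.** Explicit potentials are typically obtained by a Fourier transform, a homotopy operator, or a recursion over the coordinates, and each needs its own verification.

### Main contributions and structure of the paper

We construct the potential *before* assuming stationarity. Take any diffusion with drift $X$ and generator $\mathcal L$. On a coordinate box, write $P=p\,dx$ and $\mathcal L^*P=\ell\,dx$. For $n\ge2$ we exhibit a bi-vector field $\mathcal A$ such that

$$
X=\underbrace{\operatorname{curl}_P(\mathcal A)+\tfrac12\operatorname{div}_P(Y_i)Y_i}_{\text{drift of an }\mathcal A\text{-diffusion}}
-\underbrace{\frac1p\Big(\int_0^{x^1}\ell(t,x^2,\dots,x^n)\,dt\Big)\partial_1}_{\text{zero if and only if }\ell=0}. \tag{1.3}
$$

Local completeness can be read off this identity, and the global statements follow from the definition of a cohomology class.

In §2 we record two short computations, which are checked in Appendix A. In §3 we derive (1.3) and prove the theorem. Two by-products appear in §4, and §5 credits and compares earlier arguments.

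### Notation

The smooth manifold $\mathcal M$ has dimension $n\ge1$ and need not be compact, connected or orientable. All fields are smooth, $\mathfrak X^k$ denotes $k$-vector fields, and repeated indices are summed.

A **box** is a chart whose image is a product of intervals containing $0$. In every chart $P=p\,dx$ with $p$ smooth and positive, and $P$ may have infinite mass. For $w=w^j\partial_j$ we write

$$
\partial_kw=(\partial_kw^j)\partial_j,\qquad \nabla\cdot w=\partial_jw^j,\qquad \operatorname{div}_P(w)=p^{-1}\nabla\cdot(pw).
$$

A **twisted form** is given by an ordinary form in each chart, with transition rules that carry the sign of the Jacobian [2, §7]. This sign is locally constant, so the exterior derivative $\mathbf d$ is computed chart by chart. The group $\mathcal H^{n-1}_{dR}(\mathcal M)$ consists of the closed twisted $(n-1)$-forms modulo the exact ones. Forms of negative degree are zero. We identify $P$ with the twisted $n$-form $p\,dx$, where $dx=dx^1\wedge\dots\wedge dx^n$.

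If $\mathcal M$ has a boundary, test functions are supported in the interior and a box may have a half-open side. The proofs are unchanged.

### Stochastic differential equations on manifolds

Given arbitrary vector fields $X,Y_1,\dots,Y_N$, we consider the Stratonovich equation and its generator

$$
dZ_t=X(Z_t)\,dt+Y_i(Z_t)\circ dW^i_t,\qquad \mathcal Lf=Xf+\tfrac12Y_iY_if. \tag{1.4}
$$

As in [1], we say that $P$ is **stationary**, or that (1.4) **preserves** $P$, when $\mathcal L^*P=0$. This means that $\int\mathcal Lf\,dP=0$ for all $f\in C_c^\infty(\mathcal M)$.

## 2. The Current and the Rotationnel

Subtracting the noise correction from the drift gives the **current**

$$
J\equiv X-\tfrac12\operatorname{div}_P(Y_i)Y_i,
$$

whose sign is opposite to that used in [1]. The product rule yields the following standard fact (proved in §A.1).

**Lemma 2.1.** *We have $\mathcal L^*P=-\operatorname{div}_P(J)\,P$. Hence $P$ is stationary if and only if $\operatorname{div}_P(J)=0$.*

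Next we recall the operators in (1.2). Contraction with $P$ sends vector fields to twisted $(n-1)$-forms, and bi-vector fields to twisted $(n-2)$-forms:

$$
P^\flat(V)=P(V,\cdot),\qquad P^\flat(V\wedge V')=P(V,V',\cdot).
$$

In a chart, it maps the coordinate basis to the monomial basis multiplied by $\pm p$. It therefore has an inverse $P^\sharp$. The **rotationnel** [10, 1] of a bi-vector field is

$$
\operatorname{curl}_P(\mathcal A)\equiv P^\sharp\,\mathbf d\,P^\flat(\mathcal A).
$$

On an open subset $U$, the same symbols refer to $P|_U$. We only need to compute the rotationnel of a single wedge product (see §A.2).

**Lemma 2.2.** *For a vector field $V$ on $\mathcal M$ and a vector field $w$ on a chart,*

$$
\mathbf dP^\flat(V)=\operatorname{div}_P(V)\,P, \tag{2.1}
$$

$$
\operatorname{curl}_P\big(p^{-1}w\wedge\partial_k\big)=p^{-1}\big(\partial_kw-(\nabla\cdot w)\,\partial_k\big). \tag{2.2}
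$$

Since $\mathbf d\circ\mathbf d=0$, equation (2.1) gives $\operatorname{div}_P\circ\operatorname{curl}_P=0$. The **first homology group** of $P$ is

$$
\mathcal H^1_P(\mathcal M)\equiv\ker\operatorname{div}_P\big/\operatorname{curl}_P\big(\mathfrak X^2(\mathcal M)\big).
$$

## 3. Completeness of $\mathcal A$-Diffusions by Direct Integration

By (2.2), any divergence-free $x^1$-antiderivative of $pJ$ provides a potential for $J$. It only remains to choose the constant of integration.

Let $n\ge2$ and fix a box with coordinates $x=(x^1,x^2,y)$, where $y=(x^3,\dots,x^n)$. Making no assumption on the diffusion, put $v=pJ$ and define the smooth vector field

$$
\boxed{\;w(x)=\int_0^{x^1}v(t,x^2,y)\,dt-\Big(\int_0^{x^2}v^1(0,s,y)\,ds\Big)\partial_2\;} \tag{3.1}
$$

where the first integral is taken componentwise. The second term does not depend on $x^1$, so $\partial_1w=v$. By the symmetry of second derivatives,

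$$
\partial_1(\nabla\cdot w)=\nabla\cdot v=p\operatorname{div}_P(J).
$$

On the slice $x^1=0$ the first integral vanishes, and so do its derivatives in $x^2,\dots,x^n$. Thus

$$
(\nabla\cdot w)(0,x^2,y)=v^1(0,x^2,y)-v^1(0,x^2,y)=0.
$$

It follows that $\nabla\cdot w=\int_0^{x^1}p\operatorname{div}_P(J)\,dt$. Substituting in (2.2) with $k=1$ gives

$$
J=\operatorname{curl}_P(\mathcal A)+\frac1p\Big(\int_0^{x^1}\big(p\operatorname{div}_P(J)\big)(t,x^2,y)\,dt\Big)\partial_1,
\qquad \mathcal A\equiv p^{-1}w\wedge\partial_1. \tag{3.2}
$$

By Lemma 2.1, this is (1.3). We can now prove the theorem of Barp et al.

**Theorem 3.1 (Local and global completeness).** *Let $P$ be a smooth positive measure on $\mathcal M$, and consider the diffusion (1.4).*

**(i)** *Let $n\ge2$. Then $P$ is stationary if and only if every point has a neighbourhood $U$ on which*

$$
X=\operatorname{curl}_P(\mathcal A)+\tfrac12\operatorname{div}_P(Y_i)Y_i\qquad\text{for some }\mathcal A\in\mathfrak X^2(U).
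$$

*In that case $U$ can be any box, with $\mathcal A$ given by (3.1) and (3.2).*

**(ii)** *In any dimension, $P$ is stationary if and only if*

$$
X=\operatorname{curl}_P(\mathcal A)+P^\sharp(\gamma)+\tfrac12\operatorname{div}_P(Y_i)Y_i
$$

*for some $\mathcal A\in\mathfrak X^2(\mathcal M)$ and some closed twisted $(n-1)$-form $\gamma$. The class $[\gamma]\in\mathcal H^{n-1}_{dR}(\mathcal M)$ is uniquely determined, and $\gamma$ can be any representative of it.*

**(iii)** *In any dimension, the following are equivalent:*

- *every $P$-preserving diffusion is an $\mathcal A$-diffusion for some $\mathcal A\in\mathfrak X^2(\mathcal M)$;*
- $\mathcal H^1_P(\mathcal M)=0$;
- $\mathcal H^{n-1}_{dR}(\mathcal M)=0$.

*Proof.* By Lemma 2.1 and (2.1),

$$
P\text{ is stationary}\iff\operatorname{div}_P(J)=0\iff P^\flat(J)\text{ is closed}.
$$

(i) If $\operatorname{div}_P(J)=0$, then (3.2) gives $J=\operatorname{curl}_P(\mathcal A)$ on every box. The converse follows from $\operatorname{div}_P\circ\operatorname{curl}_P=0$.

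(ii) The stated equation is equivalent to $P^\flat(J)=\mathbf dP^\flat(\mathcal A)+\gamma$. If it holds with $\gamma$ closed, then $P^\flat(J)$ is closed and $[\gamma]=[P^\flat(J)]$. Conversely, let $P^\flat(J)$ be closed and let $\gamma$ be any representative of its class. Then $P^\flat(J)-\gamma=\mathbf d\alpha$ for some $\alpha$, and we take $\mathcal A=P^\sharp(\alpha)$.

(iii) Fix any noise fields. As $X$ ranges over the drifts that preserve $P$, the current $J$ ranges over all of $\ker\operatorname{div}_P$. The first condition therefore says that $\ker\operatorname{div}_P=\operatorname{curl}_P(\mathfrak X^2(\mathcal M))$, which is the second. The bijection $P^\flat$ carries these two spaces onto the closed and the exact twisted $(n-1)$-forms respectively. Hence $\mathcal H^1_P(\mathcal M)\cong\mathcal H^{n-1}_{dR}(\mathcal M)$. $\square$

**Remark 3.2 (Dimension one).** The hypothesis $n\ge2$ is not stated in [1], but (i) is false without it. On the circle, $dZ_t=dt+dW_t$ preserves arc length and has $J=\partial_\theta\neq0$, whereas every bi-vector field on a curve is zero. The "if" direction of (i) holds in every dimension, by the same proof.

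**Remark 3.3 (Invariance under the semigroup).** Suppose $P$ is invariant under the transition semigroup $T_t$. For $f\in C_c^\infty(\mathcal M)$, integrating Dynkin's formula $T_tf-f=\int_0^tT_s\mathcal Lf\,ds$ against $P$ gives $0=t\int\mathcal Lf\,dP$. So the representations above apply to such diffusions. The converse needs further assumptions: the drift $\partial_1$ on $(0,1)^n$, without noise, satisfies $\mathcal L^*dx=0$, yet every path exits by time $1$. The equivalences here and in [1] therefore concern the equation $\mathcal L^*P=0$.

## 4. Sparse Potentials and Auxiliary Variables

The explicit formulas give two further results, neither of which is needed for Theorem 3.1. Both are proved in §A.3.

First, $\mathbb R^n$ is itself a box. We thus recover the Euclidean recipe with no integrability hypothesis, using $n-1$ functions in place of $n(n-1)/2$.

**Corollary 4.1.** *Let $n\ge2$, and suppose that the Itô diffusion $dZ_t=b\,dt+\sigma\,dW_t$ on $\mathbb R^n$ preserves $e^{-H}dx$, with $b,\sigma,H$ smooth. Put $D=\frac12\sigma\sigma^\top$. Then*

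$$
b=-(Q+D)\nabla H+\nabla\cdot(Q+D)
$$

*for a smooth antisymmetric matrix $Q$ that vanishes outside its first row and column. Here $(\nabla\cdot Q)^k=\partial_jQ^{kj}$.*

Second, an antiderivative in a variable on which $J$ does not depend requires no integration of $J$ at all. As a result, one frozen auxiliary variable removes both the topological term and the exception in dimension one.

**Corollary 4.2.** *Suppose that (1.4) preserves $P$. Let $\nu=q(s)\,ds$ be a smooth positive measure on $\mathbb R$, and let $F'=q$. Then (1.4), together with $dS_t=0$, is globally an $\mathcal A$-diffusion for $P\otimes\nu$ on $\mathcal M\times\mathbb R$, with*

$$
\mathcal A=\frac{F(s)}{q(s)}\,J\wedge\partial_s.
$$

## 5. A Brief History of the Potential

Writing a stationary current as the divergence of an antisymmetric tensor goes back at least to Graham [7]; see also [5]. The non-degenerate case on compact oriented manifolds is treated by Hodge theory in [9]. The cohomological description of divergence-free fields on orientable manifolds appears in [13]. Theorem 3.1, including the use of $P^\flat$ in parts (ii) and (iii), is due to Barp et al. [1]. Their proof identifies the homology of $\operatorname{curl}_P$ with twisted de Rham cohomology in every degree, and then invokes the Poincaré lemma.

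On $\mathbb R^n$, Lemma 2.1 corresponds to the Helmholtz decomposition of [4, Proposition 3.7]. The short proof of (1.1) in [3, Appendix B] quotes the existence of the potential. The recent account [14] relates it to the Hodge representation and a Poisson-type equation.

With zero noise, Theorem 3.1(i) is equivalent to the Poincaré lemma in degree $n-1$, which goes back to Volterra [17]. Every proof must therefore quote or establish that case. There are three familiar elementary ways to establish it.

- **Induction on the coordinates** [15, Theorem 10.39] removes one differential at a time from a form of any degree. Formula (3.1) is what this method collapses to in degree $n-1$, where no induction is needed. For $n=3$ it gives the axial-gauge vector potential of electromagnetism.
- **The Feng–Shang construction** [6], [8, §VI.9] also uses $n-1$ functions, arranged in a tridiagonal matrix. They solve a chain of equations, each involving a derivative of the previous function, followed by a compatibility condition. The integrals in (3.1) are independent of one another and contain no derivatives of the current.
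- **The radial homotopy** [16, Theorem 4-11] is also short, and the saving over it is modest. Its verification differentiates under the integral and reassembles the terms into a derivative along the dilation. For (3.1), one takes a single derivative in the upper limit and evaluates on a slice.

The first two are the closest antecedents of §3, and we claim no novelty for integration along coordinate lines. Our contribution is to reduce the completeness theorem to the single identity (3.2), valid for every diffusion and checked in three lines.

Bi-vector fields of the shape used in Corollary 4.2 are familiar from the Poissonisation of Jacobi structures [11] and from the Nosé–Hoover example in [12].

## 6. Conclusion

The complete recipe on an arbitrary manifold follows from one integration by parts and one well-chosen antiderivative. The resulting local potential is a single wedge product. When $P$ is not stationary, the same construction gives an exact correction, in one component of the drift, that solves the stationary Fokker–Planck equation on the box.

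## Appendix A. Proofs

### A.1. Derivation of the Fokker–Planck operator

Apply the product rule $\operatorname{div}_P(gV)=Vg+g\operatorname{div}_P(V)$ to $fJ$ and to $Y_i(f)Y_i$. This gives

$$
\operatorname{div}_P\big(fJ+\tfrac12Y_i(f)Y_i\big)
=f\operatorname{div}_P(J)+\underbrace{Jf+\tfrac12\operatorname{div}_P(Y_i)Y_if+\tfrac12Y_iY_if}_{=\,\mathcal Lf}.
$$

For $f\in C_c^\infty(\mathcal M)$, the left side has $P$-integral zero. Indeed, a partition of unity splits the vector field into finitely many fields $V$ compactly supported in charts, and each satisfies $\int\partial_j(pV^j)\,dx=0$. Hence

$$
\int\mathcal Lf\,dP=-\int f\operatorname{div}_P(J)\,dP.
$$

Since $P$ is positive and $\operatorname{div}_P(J)$ is continuous, this vanishes for all $f$ exactly when $\operatorname{div}_P(J)=0$. This proves Lemma 2.1. $\square$

### A.2. Derivation of the coordinate formulas

Put $\theta_j=dx(\partial_j,\cdot)$ and $\theta_{jk}=dx(\partial_j,\partial_k,\cdot)$. Then

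$$
dx^l\wedge\theta_j=\delta^l_j\,dx,\qquad dx^l\wedge\theta_{jk}=\delta^l_k\,\theta_j-\delta^l_j\,\theta_k,
$$

where the second identity follows by contracting the first with $\partial_k$. The first gives

$$
\mathbf dP^\flat(V)=\mathbf d(pV^j\theta_j)=\partial_j(pV^j)\,dx,
$$

which is (2.1). The second gives

$$
\mathbf dP^\flat(p^{-1}w\wedge\partial_k)=\mathbf d(w^j\theta_{jk})=(\partial_kw^j)\,\theta_j-(\partial_jw^j)\,\theta_k.
$$

Since $P^\sharp(\theta_j)=p^{-1}\partial_j$, this is (2.2), and Lemma 2.2 follows. $\square$

### A.3. Derivations for §4

*Proof of Corollary 4.1.* Let $p=e^{-H}$ and let the $Y_i$ be the columns of $\sigma$. The Stratonovich drift is $X^k=b^k-\frac12Y_i^j\partial_jY_i^k$, so

$$
J^k=b^k-p^{-1}\partial_j(pD^{kj}).
$$

With $w$ as in (3.1), set $Q^{kj}=p^{-1}(w^k\delta^j_1-\delta^k_1w^j)$. Stationarity gives $\nabla\cdot w=0$, so $\partial_j(pQ^{kj})=\partial_1w^k=pJ^k$. Therefore

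$$
b^k=p^{-1}\partial_j\big(p(Q+D)^{kj}\big),
$$

and the product rule gives the claim. $\square$

*Proof of Corollary 4.2.* In a product chart, $P\otimes\nu$ has density $pq$. Hence $\operatorname{div}_{P\otimes\nu}(Y_i)=\operatorname{div}_P(Y_i)$, and the extended diffusion still has current $J$. The globally defined field $\mathcal A$ equals $(pq)^{-1}w\wedge\partial_s$ in this chart, with $w=FpJ$. We have

$$
\partial_sw=pqJ,\qquad \nabla\cdot w=Fp\operatorname{div}_P(J)=0,
$$

so (2.2) gives $\operatorname{curl}_{P\otimes\nu}(\mathcal A)=J$. $\square$
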